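\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cR{\mathcal{R}}
\def\cU{\mathcal{U}}
\def\cY{\mathcal{Y}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Zariski tuples of nodal fiber-type curves]{On the topology of nodal fiber-type curves:\\ large Zariski tuples and the minimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study unions of irreducible nodal fibers of a polynomial in two variables that is transversal to the line at infinity. Cogolludo-Agust\'in and Elduque found a Zariski pair of degree $12$ of this kind, in which exactly one complement has a free fundamental group. We show that unions of two fibers form Zariski tuples of exponential size. For fibers of degree $4k+1$ we construct a tuple with $1+\frac12\binom{2k}{k}$ members, exactly one of which has a free group. For $k=1$ this is a pair of degree $10$. That degree is optimal, since we prove that in degree at most $9$ the group is always free. We also obtain arbitrarily large tuples with pairwise non-isomorphic groups, and arbitrarily large tuples of Galois conjugate curves.
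\end{abstract}

\maketitle

\section{Introduction}

The complement of a nodal curve in $\PP^2$ has an abelian fundamental group~\cite{Fulton,Deligne}, and the irreducible nodal curves of given degree and genus form a connected family~\cite{Harris}. Thus the topology of such a curve does not depend on where its nodes are. Cogolludo-Agust\'in and Elduque~\cite{CE} discovered that this fails for unions of fibers of a polynomial. Here we show that it fails on a large scale, and we find the degree in which the fundamental group first detects it.

Call $f\in\CC[x,y]$ \emph{transversal} if its form of top degree is squarefree. A \emph{curve of type $(d;n_1,\dots,n_r)$} is a union $D\subset\CC^2$ of $r$ fibers of a transversal polynomial of degree $d$, where the $i$-th fiber is irreducible and has $n_i$ nodes and no other singularities. Its degree is $rd$. The closures of the fibers cross the line at infinity $L_\infty$ transversally at the same $d$ points, where any two of them have contact of order $d$. Hence the type determines the combinatorics of both $\overline D$ and $\overline D\cup L_\infty$.

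Projective curves with the same combinatorics form a \emph{Zariski tuple} if their embeddings in $\PP^2$ are pairwise non-homeomorphic~\cite{Artal}. Affine curves $D$ form an \emph{affine Zariski tuple} if the curves $\overline D\cup L_\infty$ form a Zariski tuple. We write $\FF_r$ for the free group of rank $r$.

The main theorem of~\cite{CE} gives an affine Zariski pair of type $(6;6,6)$, made of fibers of $x^6+y^6+6xy$, in which one group is $\FF_2$ and the other is not free. Larger pairs are obtained there by adding fibers. Groups of unions of generic fibers are computed in~\cite{CE2}. Our first result, proved in section~\ref{sec:tuples}, keeps the number of fibers equal to two.

\begin{thm}\label{thm:main}
Let $k\geq1$ and $d=4k+1$. There are
$$1+\tfrac12\tbinom{2k}{k}$$
curves of type $(d;6k^2,6k^2)$ that form an affine Zariski tuple, and whose closures form a Zariski tuple in $\PP^2$. One of them satisfies $\pi_1(\CC^2\setminus D)\cong\FF_2$ and $\pi_1(\PP^2\setminus\overline D)\cong\ZZ*\ZZ_d$. For the others, neither group is a free product of cyclic groups.
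\end{thm}

The size of the tuple is of order $2^{d/2}/\sqrt d$. When $d$ is prime it contains $k$ Galois conjugate curves (Corollary~\ref{cor:galois}). For $k=1$ we get a pair of degree $10$, each curve being a union of two rational quintics. In section~\ref{sec:minimal} we prove that this degree cannot be lowered.

\begin{thm}\label{thm:minimal}
If $D$ has type $(d;n_1,\dots,n_r)$ and $rd\leq9$, then $\pi_1(\CC^2\setminus D)\cong\FF_r$. Hence $10$ is the least degree of a Zariski pair of such curves with non-isomorphic affine fundamental groups.
\end{thm}

In section~\ref{sec:groups} we show that the number of groups occurring in a single type is also unbounded. The type $(6;6,6)$ of~\cite{CE} is the case $e=3$.

\begin{thm}\label{thm:groups}
For every $e\geq1$ and every odd divisor $n$ of $e$, there is a curve of type $(2e;e^2-e,e^2-e)$ whose complement in $\CC^2$ has fundamental group of the form $\FF_{n-1}\rtimes\FF_2$. These groups are pairwise non-isomorphic, and the one with $n=1$ is free.
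\end{thm}

\begin{cor}\label{cor:degrees}
Suppose that $d\geq5$ is neither a power of $2$ nor a prime congruent to $3$ modulo $4$. Then there is an affine Zariski pair of some type $(d;n_1,n_2)$ in which exactly one group is free.
\end{cor}

Our starting point is the identity $x^6+y^6+6xy=(x^3+y^3)^2-2T_3(xy)$, where $T_n$ is the Chebyshev polynomial. It shows that the non-free curve of~\cite{CE} is pulled back from the two singular fibers of $Y^2-2T_3(X)$. We use two maps to $T_d(X)+Y^2$ at once. They are obtained by dividing the conic factors of $T_d(u)-T_d(v)$ into two halves, and the division can be recovered from the classes modulo $2$ of the vanishing cycles of the nodes.

This invariant is a variant of Beauville's code of even sets of nodes~\cite{Beauville}. The position of nodes relative to a contact conic was used to distinguish curves in~\cite{BS}. For curves with other singularities, large families with the same combinatorics appear in~\cite{Degtyarev,LP}, and cyclotomic Zariski tuples in~\cite{ACM}. Section~\ref{sec:groups} follows the approach of Oka~\cite{Oka} and N\'emethi~\cite{Nemethi} to curves of join type. Section~\ref{sec:minimal} relies on Jaworski's theorem on the Lyashko--Looijenga map~\cite{Jaworski,HR}.

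The members of our tuples are fibers of different polynomials, whereas the pair in~\cite{CE} lies in one pencil. For type $(5;6,6)$ this is unavoidable, as a transversal quintic has at most $16$ critical points. We do not decide whether the non-free groups in Theorem~\ref{thm:main} are isomorphic to each other, nor what happens for the values $d\geq5$ excluded in Corollary~\ref{cor:degrees}.

\section{Preliminaries}

\subsection{Groups of fiber-type curves}\label{sec:kernel}
Let $f$ be transversal, or of the form $p(x)+q(y)$ with $p,q$ non-constant. Then $f$ has finitely many critical points and is topologically trivial at infinity~\cite{Broughton}. Let $F$ be a smooth fiber. The vanishing cycles of a distinguished system of paths normally generate $\pi_1(F)$.

For a finite non-empty set $B\subset\CC$, put $D=f^{-1}(B)$ and
$$G=\pi_1(\CC^2\setminus D),\qquad K=\ker\big(f_*:G\to\pi_1(\CC\setminus B)\big).$$
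A vanishing cycle is \emph{outer} if it comes from a critical point outside $D$, after morsifying that point if it is degenerate. Let $N\subset\pi_1(F)$ be the normal subgroup generated by the outer cycles, transported along all paths. Equivalently, $N$ is the smallest normal subgroup that contains the outer cycles of one distinguished system and is invariant under the monodromies $\tau_t$ around the points $t\in B$. The following description is standard.

\begin{lemma}\label{lem:kernel}
One has $K\cong\pi_1(F)/N$ and $G\cong K\rtimes\pi_1(\CC\setminus B)$.
\end{lemma}

\begin{proof}
If all singular fibers are removed as well, the group is a semidirect product of $\pi_1(F)$ and the free group of the base. Restoring a fiber over a point outside $B$ kills its vanishing cycles and a lift of the meridian of that point. This lift acts trivially on $\pi_1(F)/N$.
\end{proof}

We will use two known theorems.
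\begin{itemize}
\item A finitely generated normal subgroup of a non-trivial free product is trivial or has finite index~\cite{Baumslag}. In particular, $G$ is a free product of cyclic groups if and only if $K=1$.
\item If $Z\subset\PP^n$ is smooth, connected and locally closed, and $\dim Z\geq3$, then a general hyperplane section of $Z$ has the same fundamental group as $Z$~\cite[Part II]{GM}.
\end{itemize}

Suppose that $D$ has type $(d;n_1,n_2)$. Let $a,b$ be a geometric basis of $\pi_1(\CC\setminus B)$. The group $\overline G=\pi_1(\PP^2\setminus\overline D)$ is the quotient of $G$ by a meridian of $L_\infty$. If $\overline K$ denotes the image of $K$, then
\begin{equation}\label{eq:proj}
\overline G/\overline K=\Lambda:=\langle a,b:(ab)^d=1\rangle\cong\ZZ*\ZZ_d,\qquad H_1(\overline G)=H_1(\Lambda).
\end{equation}

\subsection{Two lemmas on vanishing cycles}

\begin{lemma}\label{lem:force}
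Let $\delta_1,\dots,\delta_n$ be the disjoint vanishing cycles of a nodal fiber over $t\in B$, and let $c$ be a closed curve in $F$ whose class lies in $N$. Suppose that $c$ crosses $\delta_1$ exactly once, and that every other $\delta_i$ meeting $c$ lies in $N$. Then $\delta_1\in N$.
\end{lemma}

\begin{proof}
The curve $\tau_t(c)$ lies in $N$. It is obtained from $c$ by inserting $\delta_i^{\pm1}$ at each crossing, so modulo $N$ it is conjugate to $\delta_1^{\pm1}$.
\end{proof}

Let $\Omega$ be a planar domain with a base point on its boundary, and let $z$ be a puncture. An arc $\gamma$ from the base point to $z$ defines a meridian $\mu(\gamma)\in\pi_1(\Omega)$. Let $M_z$ be the subgroup generated by the meridians of simple arcs.

\begin{lemma}\label{lem:simple}
Every arc to $z$ is homotopic to $\lambda\gamma_0$, with $\lambda\in M_z$ and $\gamma_0$ simple. Hence $M_z$ is normal, and every vanishing cycle over $z$ is homologous to a linear combination of vanishing cycles along simple arcs to $z$.
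\end{lemma}

\begin{proof}
Use induction on the number of self-crossings of a generic arc $\gamma$. At the last crossing, push the earlier strand along the final segment of $\gamma$ and over $z$. This gives an arc $\gamma'$ with fewer crossings, and $\gamma\simeq\mu(\gamma'')^{\pm1}\gamma'$. Here $\gamma''$ follows $\gamma$ up to its first passage through that crossing and then follows the final segment. It also has fewer crossings, so $\mu(\gamma'')\in M_z$. The last assertion follows from the Picard--Lefschetz formula.
\end{proof}

\subsection{Polynomials in one variable}\label{sec:cheb}
Let $p$ be a polynomial with simple critical points and real critical values. The \emph{tree of $p$} has as vertices the components of the preimage of the open lower half-plane. Each critical point $e$ is an edge joining the two components adjacent to it, and has the label $\ell(e)=p(e)$. By Riemann's existence theorem, every real labelling of a tree in which adjacent edges have different labels arises in this way.

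Normalize $T_n$ by $T_n(z+z^{-1})=z^n+z^{-n}$, and let $n$ be odd. Put $c_j=2\cos(2\pi j/n)$ and $I=(\ZZ_n\setminus\{0\})/\pm1$. The critical points of $T_n$ are the $c_i$, with value $2$, and the $-c_i$, with value $-2$, for $i\in I$. Its tree is a path with alternating labels. We need the classical factorization
\begin{equation}\label{eq:conics}
T_n(u)-T_n(v)=(u-v)\prod_{j\in I}Q_j,\qquad Q_j=u^2+v^2-c_juv+c_j^2-4 .
\end{equation}
The conic $Q_j=0$ is parametrized by $u=z+z^{-1}$, $v=\zeta^jz+\zeta^{-j}z^{-1}$, where $\zeta=e^{2\pi\sqrt{-1}/n}$. Moreover
\begin{equation}\label{eq:roots}
Q_j(c_i,v)=(v-c_{i+j})(v-c_{i-j}).
\end{equation}
The singularities of the curve $T_n(u)=T_n(v)$ are nodes at the points $\pm(c_i,c_{i'})$. The two components through such a node are $Q_{i+i'}$ and $Q_{i-i'}$ if $i\neq i'$, and $Q_{2i}$ and $u=v$ if $i=i'$.

\section{Zariski tuples of exponential size}\label{sec:tuples}

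In this section $d=4k+1$ and $T=T_d$, so that $\#I=2k$. We put $g(X,Y)=T(X)+Y^2$. Every fiber of $g$ is irreducible because $d$ is odd.

\subsection{The curves $D_J$}
Let $J\subset I$ have $k$ elements. On $\CC^3$ with coordinates $(\alpha,\beta,m)$, set
$$u=m+\alpha\beta,\qquad v=m-\alpha\beta,\qquad A=\prod_{j\in J}Q_j(u,v),\qquad A'=\prod_{j\notin J}Q_j(u,v),$$
$$y_1=\frac{\alpha A-\beta A'}{\sqrt2},\qquad y_2=\frac{\alpha A+\beta A'}{\sqrt2},\qquad P_1=(u,y_1),\qquad P_2=(v,y_2).$$
By~\eqref{eq:conics} we have $y_2^2-y_1^2=T(u)-T(v)$. Thus, with $\xi=\alpha^2$ and $\eta=\beta^2$,
\begin{equation}\label{eq:Phi}
g(P_1)=g(P_2)=\Phi:=\tfrac12\big(T(u)+T(v)+\xi A^2+\eta A'^2\big).
\end{equation}
Since $Q_j=(2-c_j)m^2+(2+c_j)\xi\eta+c_j^2-4$, the function $\Phi$ is an odd polynomial of degree $d$ in $(\xi,\eta,m)$.

The space with coordinates $(\xi,\eta,m)$ is the quotient of the first one by the group $H=\{\pm1\}^2$ of sign changes of $\alpha$ and $\beta$. A tilde will denote preimages under this quotient map. The change $\beta\mapsto-\beta$ exchanges $P_1$ and $P_2$. For a general affine plane $\Pi$ in the quotient, define
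$$f_J=\Phi|_\Pi,\qquad D_J=f_J^{-1}(\{2,-2\}).$$

Let $\cG_J$ be the graph on $I$ in which $i\neq i'$ are joined when exactly one of $i+i'$, $i-i'$ lies in $J$. Let $h_i$ be the degree of the vertex $i$. The map $\{i,i'\}\mapsto\{i+i',i-i'\}$ permutes the two-element subsets of $I$. Therefore $\cG_J$ has $k^2$ edges, and it determines the partition $\{J,I\setminus J\}$.

\begin{lemma}\label{lem:embedding}
Let $\cY=\{(P_1,P_2)\in\CC^4: g(P_1)=g(P_2)\}$ and
$$E=\{A=A'=0\}\cup\{\alpha=A'=0\}\cup\{\beta=A=0\}.$$
Then $E$ is a curve on which $\Phi=\pm2$. The map $(P_1,P_2)$ identifies $\CC^3\setminus E$ with an open subset of $\cY$ that contains $\{AA'\neq0\}$.
\end{lemma}

\begin{proof}
On $E$ we have $y_1=y_2=0$, and $(u,v)$ is a node of $T(u)=T(v)$. This gives the first claim. The complement of $E$ is the preimage of the union of the three open sets
$$AA'\neq0,\qquad A(y_1+y_2)\neq0,\qquad A'(y_2-y_1)\neq0.$$
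On each of them, the equations $\sqrt2\,\alpha A=y_1+y_2$, $\sqrt2\,\beta A'=y_2-y_1$, $2\alpha\beta=u-v$ and $2m=u+v$ define an inverse morphism.
\end{proof}

\begin{prop}\label{prop:type}
The curve $D_J$ has type $(d;6k^2,6k^2)$. The nodes of $f_J^{-1}(2)$ are the following.
\begin{enumerate}
\item For each $i\in I$, there are $4k-2h_i$ nodes \emph{of kind $i$}. Each has a lift to $\tilde\Pi$ at which $P_1=(c_i,0)$, the map $P_1|_{\tilde\Pi}$ is a local isomorphism, and $P_2$ is a regular point of $g$.
\item For each edge $\{i,i'\}$ of $\cG_J$, there are two nodes \emph{of kind $\{i,i'\}$}. Each has a lift at which $P_1=(c_i,0)$, $P_2=(c_{i'},0)$, and both maps are local isomorphisms on $\tilde\Pi$.
\end{enumerate}
No node lies on $\xi\eta=0$. The same description holds for $f_J^{-1}(-2)$, with $-c_i$ in place of $c_i$.
\end{prop}

\begin{proof}
As $\Phi$ is odd, it suffices to study the surface $S=\{\Phi=2\}$. By Lemma~\ref{lem:embedding}, $\tilde S\setminus E$ is open in $g^{-1}(2)\times g^{-1}(2)$, so $S$ is irreducible. By Bertini's theorem, $S\cap\Pi$ is irreducible and is singular only where $\Pi$ meets the singular locus of $S$. We now determine that locus.

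On $\xi=0$ we have $\Phi=T(m)+\frac12\eta A'^2$, where $A'$ depends only on $m$. At a singular point $A'=0$, so $m$ is a critical point of $T$. There $\partial\Phi/\partial\xi=\frac12(A^2+\eta T''(m))$, which vanishes for a single $\eta$. Hence $S$ has finitely many singular points on $\xi=0$, and likewise on $\eta=0$. The plane $\Pi$ avoids them. Away from $\xi\eta=0$ the quotient map is \'etale, so we may work on $\tilde S$.

Outside $E$, the surface $\tilde S$ is singular exactly where $P_1$ or $P_2$ is a critical point of $g$. They are not both critical, since $\cY$ is singular at such pairs. If $P_1=(c_i,0)$, then $P_2$ is regular and hence $P_1$ is a submersion. So $\{P_1=(c_i,0)\}\setminus E$ is a smooth curve, and we let $Z_i$ be its closure.

The plane curve $\{P_1=(c_i,0)\}$ is given in $\{u=c_i\}\cong\CC^2_{\alpha,\beta}$ by the polynomial $\alpha A-\beta A'$, of degree $4k+1$. Here $v=c_i-2\alpha\beta$. By~\eqref{eq:roots}, the common roots of $A(c_i,v)$ and $A'(c_i,v)$ are the $c_{i'}$ with $i'$ adjacent to $i$, and they are simple. Each gives a simple quadratic factor $v-c_{i'}$. Also, $v-c_i=-2\alpha\beta$ divides exactly one of $A,A'$. Hence exactly one of $\alpha,\beta$ is a factor, and it is simple. These factors are the components lying in $E$, so $\deg Z_i=4k-2h_i$.

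The surface $\tilde\Pi$ cuts $\{u=c_i\}$ in a general member of the system spanned by $1,\alpha^2,\alpha\beta,\beta^2$, which has no base points in $\PP^2$. It therefore meets $Z_i$ transversally in $2(4k-2h_i)$ points. Each $H$-orbit involved contains two of these points. This gives (1).

What remains of $E\cap\tilde S$ consists of the hyperbolas $(u,v)=(c_i,c_{i'})$, where $\{i,i'\}$ is an edge. Each edge gives one conic in the quotient, which meets $\Pi$ transversally in two points. At a lift of such a point, $(A,A')$ are local coordinates on $\tilde\Pi$, and $\sqrt2\,dy_1=\alpha\,dA-\beta\,dA'$. The form $du$ is a non-zero combination of $dA$ and $dA'$ that does not change along the hyperbola, while the ratio $\alpha:\beta$ does. As $\Pi$ is general, $du$ and $dy_1$ are independent. The same holds for $dv$ and $dy_2$. This gives (2).

All these points are nodes, by~\eqref{eq:Phi}. Their number is $\sum_i(4k-2h_i)+2k^2=6k^2$.

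Finally, the top form $\Phi_d$ arises from the same construction, with $T$ replaced by $X^d$ and each $Q_j$ by its quadratic part. The proof of Lemma~\ref{lem:embedding} then identifies $\{\alpha\beta\neq0\}$ with an open subset of the fiber square of $X^d+Y^2$. There the critical points of $\Phi_d$ satisfy $P_1=0$ or $P_2=0$, so they have codimension two. Since neither $\xi$ nor $\eta$ divides $\Phi_d$, this form is squarefree. Hence $f_J$ is transversal of degree $d$.
\end{proof}

\subsection{The classes of the nodes}
We write $G_J$, $K_J$, $\overline G_J$, $\overline K_J$ for the groups of section~\ref{sec:kernel}. Take $0$ as base value, and let $a,b$ be the meridians of $2,-2$ along the real axis.

The set $\cR=T^{-1}(0)$ consists of $d$ real points. Each critical point $x$ of $T$ lies between two consecutive ones, and we denote this pair by $[x]$. Let $W$ be the $\ZZ_2$-vector space of subsets of $\cR$ of even cardinality. The pairs $[\pm c_i]$ form a basis. The loops $a$ and $b$ act on $\cR$, and so on $W$, as the products of the transpositions $[c_i]$ and $[-c_i]$ respectively. The action on $\cR$ is transitive and $d$ is odd, so $W$ has no non-zero invariant vector.

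For a loop $\gamma$ in the hyperelliptic curve $F_g=g^{-1}(0)$, let $\psi_g(\gamma)$ be the set of $w\in\cR$ such that $\sqrt{w-X}$ changes sign along $\gamma$. This is the usual isomorphism $H_1(F_g;\ZZ_2)\cong W$. It sends the vanishing cycle of $(x,0)$ to $[x]$.

For a node $p$ of $D_J$, let $\delta_p\in K_J$ be its vanishing cycle along the real axis. Call a homomorphism $K_J\to W$ \emph{equivariant} if it turns conjugation by $\gamma\in G_J$ into the action of $(f_J)_*\gamma$.

\begin{prop}\label{prop:psi}
There is an equivariant epimorphism $\psi_J:K_J\to W$, factoring through $\overline K_J$, with the following properties.
\begin{enumerate}
\item For a node $p$ of $f_J^{-1}(\pm2)$, the class $\psi_J(\delta_p)$ is $[\pm c_i]$ if $p$ has kind $i$, and $[\pm c_i]+[\pm c_{i'}]$ if $p$ has kind $\{i,i'\}$.
\item Every equivariant homomorphism $K_J\to W$ equals $\vartheta\circ\psi_J$ for an equivariant endomorphism $\vartheta$ of $W$.
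\end{enumerate}
\end{prop}

\begin{proof}
Let $\cU=\CC^3\setminus\Phi^{-1}(\{\pm2\})$ and $\cF=\Phi^{-1}(0)$. By the hyperplane section theorem, $G_J=\pi_1(\cU)$. By Lemma~\ref{lem:kernel}, $\pi_1(\cF)$ maps onto $K_J$. The group $H$ fixes the points of $\tilde\cF$ with $\alpha=\beta=0$. Hence $\pi_1(\tilde\cF)$ maps onto $\pi_1(\cF)$, and so onto $K_J$.

The equation $T(w)=\Phi$ defines an \'etale cover of $\cU$ of degree $d$. On it consider the function
$$\theta=(w-u)(w-v)=(w-m)^2-\xi\eta .$$
No component of its divisor lies over $\xi\eta=0$. Elsewhere $u\neq v$, and near a point with $w=u$ we have $y_1^2=T(w)-T(u)$ and $T'(w)\neq0$. So $w-u$ is a unit times a square, and similarly for $w-v$. The divisor of $\theta$ is therefore even, and $\sqrt\theta$ defines a further \'etale double cover.

The monodromy of the composite cover is a homomorphism $\rho:G_J\to\ZZ_2^{\cR}\rtimes\operatorname{Sym}(\cR)$. Let $\psi_J$ be its restriction to $K_J$, which is equivariant. For a loop $\gamma$ in $\tilde\cF$,
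\begin{equation}\label{eq:sum}
\psi_J(\gamma)=\psi_g(P_1\gamma)+\psi_g(P_2\gamma).
\end{equation}
Thus $\psi_J$ takes values in $W$. The same formula holds in every fiber over $\CC\setminus\{\pm2\}$, so Proposition~\ref{prop:type} gives (1). Since $h_i\leq2k-1$, nodes of every kind $i$ exist, and $\psi_J$ is onto.

On a general line of $\Pi$, each branch of $w$ is single-valued near infinity and has a simple pole. So each branch of $\theta$ has a pole of order at most two. The product of the $d$ branches is $(y_1y_2)^2=\frac14(\xi A^2-\eta A'^2)^2$, which has degree $2d$. Hence all these poles have order exactly two. It follows that $\rho$ kills the meridians of $L_\infty$, and $\psi_J$ factors through $\overline K_J$.

For (2), let $\psi'$ be equivariant. By Lemma~\ref{lem:embedding}, $\tilde\cF$ is an open subset of $F_g\times F_g$ whose complement lies in the union of the curves $\{Q_j=0,\ y_1=\pm y_2\}$. Each of these curves is irreducible in $g^{-1}(t)\times g^{-1}(t)$ for all $t\neq\pm2$, being birational to $y^2=t-z^d-z^{-d}$. So the classes of their meridians in $H_1(K_J)$ are fixed by the monodromy, and $\psi'$ kills them. Therefore $\psi'$ induces a linear map on $H_1(F_g\times F_g;\ZZ_2)=W\oplus W$. This map is invariant under exchange of the summands, because the exchange is induced by an element of $H$. It thus factors through the sum map, and (2) follows from~\eqref{eq:sum}.
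\end{proof}

\subsection{Recovering the partition}

\begin{prop}\label{prop:recover}
If $(\PP^2,\overline D_J)$ and $(\PP^2,\overline D_{J'})$ are homeomorphic, then $J'=J$ or $J'=I\setminus J$.
\end{prop}

\begin{proof}
We may assume $k\geq2$. Let $h$ be a homeomorphism. The map $-\mathrm{id}:\Pi\to-\Pi$ exchanges the values $2$ and $-2$. Composing with it if necessary, we may assume that $h$ preserves the value attached to each component.

By~\eqref{eq:proj}, the image of $h_*\overline K_J$ in $\Lambda$ is a finitely generated normal subgroup contained in $[\Lambda,\Lambda]$. It has infinite index, so it is trivial. The same applies to $h^{-1}$. Thus $h_*\overline K_J=\overline K_{J'}$, and $h$ induces an automorphism $\chi$ of $\Lambda$. On $H_1(\Lambda)$, it sends $a$ to $\pm a$ and $b$ to $\pm b$.

Write $\Lambda=\langle a\rangle*\langle\sigma\rangle$, with $\sigma=ab$. Up to conjugation, every automorphism of this free product has the form $\sigma\mapsto\sigma^s$, $a\mapsto a^{\epsilon}\sigma^j$, with $\epsilon=\pm1$~\cite{FR}. The action on $H_1(\Lambda)$ forces $j\equiv0$ and $s\equiv\epsilon$ modulo $d$. After changing $h_*$ by an inner automorphism, we get $\chi(a)=a^\epsilon$ and $\chi(b)=b^\epsilon$. Since $a$ and $b$ act on $W$ as involutions, $\psi_{J'}\circ h_*$ is equivariant. By Proposition~\ref{prop:psi},
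$$\psi_{J'}\circ h_*=\vartheta\circ\psi_J$$
for an equivariant automorphism $\vartheta$ of $W$.

Let $p$ be a node over $2$. Choose a conjugate of its local group $\ZZ^2\to\overline G_J$ that maps onto $\langle a\rangle$. The kernel of $\ZZ^2\to\Lambda$ is generated by $\delta_p$. As $\langle a\rangle$ is its own normalizer in $\Lambda$, this conjugate is unique up to conjugation by $\overline K_J$. Hence $\psi_J(\delta_p)$ is determined by the local group, and
$$\vartheta\big(\psi_J(\delta_p)\big)=\psi_{J'}(\delta_{h(p)}).$$
The same holds for the nodes over $-2$.

The classes of the nodes over $2$ span the subspace $W_+$ with basis $\{[c_i]\}$. Define the \emph{weight} of a linear form on $W_+$ as the number of these nodes on whose class it is non-zero. Suppose the form equals $1$ on $[c_i]$ exactly for $i\in S$, and let $e(S)$ be the number of edges of $\cG_J$ inside $S$. Then $\sum_{i\in S}h_i-2e(S)$ edges leave $S$, so the weight is
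$$\sum_{i\in S}(4k-2h_i)+2\Big(\sum_{i\in S}h_i-2e(S)\Big)=4k\,\#S-4e(S).$$
This equals $4k$ if $\#S=1$, and $4k^2$ if $S=I$. For any other non-empty $S$ it is at least $2\,\#S\,(2k+1-\#S)\geq8k-4$. So, for both $J$ and $J'$, the non-zero forms of least weight are the members of the dual basis. Since $\vartheta$ preserves weights, it permutes the $[c_i]$. Likewise it permutes the $[-c_i]$.

Now $(b-1)[c_i]$ is the sum of the $[x]$ over the critical points $x$ next to $c_i$ on the real line. As $\vartheta$ commutes with $b$, it induces an automorphism of the path formed by the $4k$ critical points, and this automorphism preserves critical values. The two ends of the path have different values, so $\vartheta$ is the identity. By Proposition~\ref{prop:psi}(1), $\cG_J=\cG_{J'}$.
\end{proof}

\subsection{A curve of the same type with a free group}
Let $q=(T+2)/4$. Its tree is a path with $4k$ edges, labelled alternately $0$ and $1$. Let $p$ be a polynomial of degree $d$ whose tree is a path with edges $e_1,\dots,e_{4k}$, labelled
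$$\underbrace{2,1,\dots,2,1}_{2k},\ \underbrace{0,1,\dots,0,1}_{2k}.$$
Put $f=p(x)+q(y)$ and $D_0=f^{-1}(\{1,2\})$.

\begin{prop}\label{prop:free}
The curve $D_0$ has type $(d;6k^2,6k^2)$, and $\pi_1(\CC^2\setminus D_0)\cong\FF_2$.
\end{prop}

\begin{proof}
The polynomial $f$ is transversal. Its critical points are the pairs $(e,e')$ of edges of the two trees. They are non-degenerate and have value $\ell(e)+\ell(e')$. Each of the values $1,2$ is taken $2k\cdot2k+k\cdot2k=6k^2$ times. It suffices to prove $N=\pi_1(F)$, since then $H_1(G)=\ZZ^2$ and both fibers are irreducible.

Take $F=f^{-1}(t_0)$ with $t_0=\frac32-\sqrt{-1}$. The map $F\to\CC$ given by $p(x)$ is branched over $0,1,2$ and $t_0,t_0-1$. Over the open strip between these two rows of points, its sheets are indexed by pairs of vertices of the two trees. The vanishing cycle of $(e,e')$ along a straight path consists of the four lifts, to the sheets $e\times e'$, of the segment from $\ell(e)$ to $t_0-\ell(e')$. Hence the cycles of two different points $(e,e')$ and $(\bar e,\bar e')$ meet if and only if
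$$e\cap\bar e\neq\emptyset,\qquad e'\cap\bar e'\neq\emptyset,\qquad \big(\ell(e)-\ell(\bar e)\big)\big(\ell(e')-\ell(\bar e')\big)\geq0 .$$
In that case they cross exactly once.

For $\epsilon\in\{0,1\}$, let the \emph{row} $e^\epsilon$ be the set of cycles of the points $(e,e')$ with $\ell(e')=\epsilon$. Its \emph{level} is $\ell(e)+\epsilon$. Rows of level $0$ or $3$ are outer. We use the following rule, for $t\in\{1,2\}$.
\begin{quote}
If a row lies in $N$, and all but one of the rows of level $t$ that meet it lie in $N$, then so does the remaining one.
\end{quote}
If the given row and the remaining row have the same $\epsilon$, their cycles meet in pairs and Lemma~\ref{lem:force} applies directly. Otherwise apply that lemma successively along the tree of $q$, starting from the end edge that belongs to the given row.

\emph{Step 1.} For $1\leq i\leq k$, the row $e_{2i-1}^1$ is outer. The rows of level $1$ that meet it are $e_{2i}^0$ and, if $i>1$, $e_{2i-2}^0$. Hence $e_2^0,e_4^0,\dots,e_{2k}^0$ lie in $N$.

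\emph{Step 2.} Let $\Delta$ be a thin convex neighborhood of the convex hull of $1,2,t_0,t_0-1$. Let $F'\subset F$ be the component of its preimage that contains the rows of $e_1,\dots,e_{2k}$. Together with these cycles, $F'$ is homeomorphic to a deformation retract of the smooth fiber of $p_1(x)+q(y)$, where $p_1=(T_{2k+1}+6)/4$.

Every cycle of level $2$ lies in $F'$ or is disjoint from it. So the preimage of $N$ in $\pi_1(F')$ is invariant under $\tau_2$. By Step 1 it contains the cycles of levels $1$ and $3$ in $F'$. By Lemma~\ref{lem:kernel}, it is all of $\pi_1(F')$ provided that the complement of the curve $p_1(x)+q(y)=2$ has a cyclic group.

After changing the sign of $y$, that curve is $T_{2k+1}(x)=T_d(y)$. Its special vertical lines all lie over $[-2,2]$. Since $\gcd(2k+1,d)=1$, its part over $[-2,2]$ is the single real arc $(2\cos d\varphi,\,2\cos(2k+1)\varphi)$, $0\leq\varphi\leq\pi$. The Zariski--van Kampen relations say that the meridian of a branch is unchanged at a node, and that the two meridians at a vertical tangency agree. So all meridians are equal, and the group is cyclic. Thus all rows of $e_1,\dots,e_{2k}$ lie in $N$.

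\emph{Step 3.} Let $k\leq i<2k$, and assume that all rows of $e_1,\dots,e_{2i}$ lie in $N$. The only row of level $1$ that meets $e_{2i}^1$ and is not yet known to lie in $N$ is $e_{2i+1}^1$. So it lies in $N$. Now apply the rule to the outer row $e_{2i+1}^0$. At level $1$ it gives $e_{2i+2}^0\subset N$, and at level $2$ it gives $e_{2i+2}^1\subset N$. By induction, $N$ contains all the vanishing cycles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $D_0$, and one curve $D_J$ for each partition of $I$ into two halves. They have the same type by Propositions~\ref{prop:type} and~\ref{prop:free}. The groups of $D_0$ are $\FF_2$ and $\Lambda$. By Proposition~\ref{prop:psi}, $K_J$ and $\overline K_J$ are non-trivial. They are finitely generated normal subgroups of infinite index, so neither $G_J$ nor $\overline G_J$ is a free product of cyclic groups.

With Proposition~\ref{prop:recover}, this shows that the closures form a Zariski tuple. A homeomorphism between two pairs $(\PP^2,\overline D\cup L_\infty)$ preserves $L_\infty$, which is the only smooth component. The affine statement follows.
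\end{proof}

\begin{cor}\label{cor:galois}
If $d=4k+1$ is prime, there is an affine Zariski tuple of $k$ curves of type $(d;6k^2,6k^2)$ that are Galois conjugate over $\QQ$.
\end{cor}

\begin{proof}
Choose $\Pi$ over $\QQ$. The group $I$ is cyclic, say with generator $\omega$, and the automorphism $c_j\mapsto c_{\omega j}$ of $\QQ(c_1)$ takes $D_J$ to $D_{\omega J}$. For $J=\{1,\omega,\dots,\omega^{k-1}\}$, the sets $\omega^iJ$ with $0\leq i<k$ define different partitions.
\end{proof}

\section{Tuples with non-isomorphic groups}\label{sec:groups}

\begin{lemma}\label{lem:reduce}
Let $p_1,p_2,q$ be non-constant polynomials and let $B\subset\CC$ be finite. Let $\Sigma$ be the set of $x$ such that $p_1(x)+\kappa\in B$ for some critical value $\kappa$ of $q$. Assume that there is no decomposition $p_2=p_3\circ p_4$ in which $\deg p_3>1$ and all critical values of $p_3$ lie in $\Sigma$. Then the preimages of $B$ under $p_1(p_2(x))+q(y)$ and under $p_1(x)+q(y)$ have complements with isomorphic fundamental groups.
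\end{lemma}

\begin{proof}
Project to the $x$-axis. By the Zariski--van Kampen theorem, each group is obtained from the free group of a vertical line by making the braid monodromy act trivially. The first braid monodromy is the composite of the second with
$$(p_2)_*:\pi_1(\CC\setminus p_2^{-1}(\Sigma))\to\pi_1(\CC\setminus\Sigma).$$
The image of $(p_2)_*$ defines a cover of $\CC\setminus\Sigma$ through which $p_2$ factors. By hypothesis this cover is trivial. So the two braid monodromy groups coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Let $p_2$ have degree $2e/n$, and let its tree be a path with labels $3,2,-2,\dots,2,-2$. Put $p=T_n\circ p_2$. All critical points of $p$ are simple. The number of those over each of $\pm2$ is
$$\frac{n-1}{2}\cdot\frac{2e}{n}+\frac en-1=e-1 .$$
(Thus $p$ solves a Pell--Abel equation with a quartic coefficient; compare~\cite{BG}.) Let $q_2$ be a general polynomial of degree $e$, and put $f=p(x)+q_2(y)^2$ and $B=\{\pm2\}$. Then $f$ is transversal of degree $2e$. Each fiber over $B$ has $e(e-1)$ nodes and no other singularities.

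The critical values of $q_2$ are general, so Lemma~\ref{lem:reduce}, with the variables exchanged, replaces $q_2(y)^2$ by $y^2$. Next apply it to $p=T_n\circ p_2$, for which $\Sigma=T_n^{-1}(\{\pm2\})$ does not contain $3$. The monodromies of $p_2$ around $\pm2$ fix the first vertex of the tree and act transitively on the others. So the conjugates of the transposition over $3$ generate a transitive group, and the hypothesis of the lemma holds.

Therefore $G$ is the group of the complement of the fibers of $T_n(x)+y^2$ over $\pm2$. This complement is a fiber bundle over $\CC\setminus\{\pm2\}$, and $G\cong\FF_{n-1}\rtimes\FF_2$. The two removed fibers are irreducible because $n$ is odd. Thus $H_1(G)=\ZZ^2$, and the fibers of $f$ over $B$ are irreducible too. The Euler characteristic of $G$ is $n-2$, which distinguishes the groups.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degrees}]
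For even $d$, use Theorem~\ref{thm:groups}. For odd $d$, write $d=d_0e$ with $d_0\geq5$ and $d_0\equiv1\pmod4$. Take a pair for $d_0$ from Theorem~\ref{thm:main}, and pull it back by a general polynomial map $(X(x,y),Y(x,y))$ of degree $e$. The resulting polynomials are transversal of degree $d$. The fibers stay nodal, and their numbers of nodes are multiplied by $e^2$.

The complement of the pullback of $D$ is cut out in $\CC^2\times(\CC^2\setminus D)$ by two general linear combinations of $X$, $Y$ and the monomials in $x,y$ of degree at most $e$. By the hyperplane section theorem, the groups do not change. In particular, the fibers remain irreducible.
\end{proof}

\section{Curves of degree at most nine}\label{sec:minimal}

We now prove Theorem~\ref{thm:minimal}. If $r=1$, then $\overline D\cup L_\infty$ is nodal and $G=\ZZ$ by~\cite{Fulton,Deligne}. If $d\leq2$, irreducible fibers are smooth and $K=1$. Two cases remain: $d=3$ with $r\leq3$, and $d=4$ with $r=2$.

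\subsection{Merging critical values}
Up to an affine change of coordinates, a transversal polynomial of degree $3$ or $4$ belongs to the family $M$ given respectively by
$$x^3+y^3+\sum_{i=1}^4t_im_i,\qquad\qquad f_\lambda+\sum_{i=1}^8t_im_i .$$
Here $f_\lambda=xy(x-y)(x-\lambda y)$ with $\lambda\neq0,1$, and the monomials $m_i$ form a basis of the Jacobian algebra of the top form in degrees less than $d$. These are the unfoldings of the singularities $D_4$ and $\tilde E_7$. Put $\mu=(d-1)^2$. We use the following facts.
\begin{enumerate}
\item[(a)] The map sending $f\in M$ to its critical values is a finite covering over the space of sets of $\mu$ distinct points. This is due to Looijenga and Lyashko for $d=3$, and to Jaworski~\cite{Jaworski} for $d=4$; see~\cite[Theorems 6.1 and 6.2]{HR}.
\item[(b)] The symmetrized Seifert form $\langle\,,\rangle$ on $H_1(F)$ is positive definite for $d=3$ and positive semidefinite for $d=4$. Vanishing cycles have square $2$, and distinct members of a distinguished basis satisfy $|\langle\delta,\delta'\rangle|=|\delta\cdot\delta'|$~\cite{AGV}.
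\item[(c)] The Dynkin diagram of a distinguished basis of an isolated singularity is connected~\cite{AGV}.
\end{enumerate}

\begin{lemma}\label{lem:merge}
Let $f\in M$ have $\mu$ distinct critical values. Divide a distinguished basis into blocks of consecutive cycles, and suppose that each block spans a positive definite lattice. Then $f$ can be deformed, through polynomials with distinct critical values, to some $f_0\in M$ with exactly one critical value for each block. The critical points over that value correspond to the components of the diagram of the block, and each component is a distinguished basis of its point.
\end{lemma}

\begin{proof}
By (a), we can move the critical values along their paths until those of the $j$-th block have the form $z_j+sw_i$, with $s$ small. As $s$ varies, $f$ follows a branch of an algebraic curve in $M$. We claim that it converges in $M$ as $s\to0$.

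Suppose that $d=4$ and $\lambda$ tends to $0$, $1$ or $\infty$. Consider the monodromy of the branch around $s=0$ on $H_1$ of the fiber over a fixed large value. It is given by braids inside the blocks. So its powers send each basis vector to a vector of square $2$ in the lattice of its block. There are finitely many such vectors, so this monodromy has finite order. On the other hand, scaling down the $t_i$ identifies the family of fibers with the family $f_\lambda=1$. The closures of these curves are double covers of the elliptic curves $w^2=f_\lambda(x,1)$, whose $j$-invariant tends to infinity. So the monodromy has infinite order, a contradiction.

If the $t_i$ were unbounded, rescaling would give in the limit a member of $M$ with $(t_i)\neq0$ whose only critical value is $0$. By (c), it would have a single critical point, with Milnor number $(d-1)^2$. Its zero set would then consist of $d$ concurrent lines, and the normal form would force $(t_i)=0$. This proves the claim. The last assertion follows from (c).
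\end{proof}

\subsection{Reduction to a single node}
Perturb the polynomial defining $D$ so that it has $\mu$ distinct critical values. The values coming from the nodes of $D$ lie in $r$ small disjoint discs. In each disc the vanishing cycles are pairwise disjoint. They are linearly independent in $V=H_1(\overline F;\ZZ_2)$, because the fibers in $D$ are irreducible.

Call any system of discs with these two properties a \emph{marking}. Call the cycles in the discs \emph{marked}, and the others outer. Define $N$ as before, using paths that avoid the discs. We prove that $N=\pi_1(F)$ for every marking, by induction on the number of marked cycles. The statement is clear if there are none.

Suppose that a marked cycle lies in $N$. Then $N$ is invariant under the twist along it. So if we remove its critical value from the disc, the new subgroup is contained in $N$, and induction applies. \emph{It therefore suffices to find one marked cycle in $N$.}

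Let $d=3$. Then $\overline F$ has genus one, so each disc contains at most one critical value. Since $r<4$, there is an outer cycle. By (b) and (c), some distinguished basis contains an outer cycle and a marked cycle with intersection number $\pm1$. We may take them to be consecutive. By Lemma~\ref{lem:merge} they form a distinguished basis of a cusp, so they cross exactly once. Lemma~\ref{lem:force} then puts the marked cycle in $N$.

\subsection{Two quartics}
Let $d=4$, and let $a_1,\dots,a_{n_1}$ and $b_1,\dots,b_{n_2}$ be the marked cycles. If only one disc contains critical values, we merge them by Lemma~\ref{lem:merge}. This gives an irreducible nodal fiber, and the case $r=1$ applies. So assume $n_1,n_2\geq1$. Assume also, for a contradiction, that no marked cycle lies in $N$.

\emph{Step 1: the outer cycles span $V$.} Let $V_0$ be their span. The monodromy acts on $V_0^\perp$ through the two involutions $\tau_a,\tau_b$ given by the discs. Their product is the monodromy at infinity, whose order on $V$ divides $4$. So they generate a $2$-group. If $V_0^\perp\neq0$, this group fixes a non-zero vector $\nu\in V_0^\perp$. The $a_i$ are independent, so $\tau_a\nu=\nu$ gives $\nu\cdot a_i=0$ for all $i$. Likewise $\nu\cdot b_i=0$. Thus $\nu$ is orthogonal to all vanishing cycles, which is impossible.

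\emph{Step 2: reduction to a triple point.} By Step 1 and Lemma~\ref{lem:simple}, there is an outer cycle $c$, along a simple arc starting at the first disc, such that $\sum_ic\cdot a_i$ is odd. The cycles $c,a_1,\dots,a_{n_1}$ form a block of a distinguished basis. By (b), $\sum_i(c\cdot a_i)^2\leq4$, so this sum is $1$ or $3$.

If it is $1$, Lemma~\ref{lem:merge} merges the block into a cusp and nodes. Then $c$ crosses one $a_i$ once and misses the others, and Lemma~\ref{lem:force} gives a contradiction. So the sum is $3$. As $\overline F$ has genus three, $n_1=3$ and the block has diagram $D_4$. In the same way $n_2=3$.

Now merge the blocks $(c,a_1,a_2,a_3)$ and $(b_1,b_2,b_3)$. After translations we obtain $f_0=f_3+f_4$, with $f_3,f_4$ squarefree forms of degrees $3$ and $4$. The origin is the only singular point of the fiber over $0$, so $f_3$ and $f_4$ are coprime. One fiber, over a value $t_b$, is irreducible with three nodes. There are two more critical points. They are outer and non-degenerate, and their values are different from each other and from $0,t_b$.

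\emph{Step 3: projection from the triple point.} Consider the rational function
$$R=-\frac{27}{256}\,\frac{f_3^4}{f_4^3}:\PP^1\to\PP^1,$$
which has degree $12$. On a line through the origin with $f_3f_4\neq0$, use the coordinate $s=f_4/f_3$. Then $f_0=(f_3^4/f_4^3)\,s^3(1+s)$, and the only non-zero critical value of this restriction is $R$. Hence the critical points of $f_0$ other than the origin correspond to the critical points of $R$ other than its zeros and poles. They have the same values, and those of $R$ are simple.

Moreover, the projection from the origin of the closure of a smooth fiber $f_0^{-1}(t)$ is a cover of degree four, simply branched over $R^{-1}(t)$. The vanishing cycle along a simple arc $\gamma$ lies over the component of $R^{-1}(\gamma)$ through the critical point. That component joins the two points of $R^{-1}(t)$ exchanged by the monodromy. If two paths meet only at $t$, the corresponding cycles cross once over each common endpoint of their components, and nowhere else.

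Take $t$ near $t_b$. The monodromy of $R$ around $t_b$ is a product of three disjoint transpositions. Let $S$ be its support. A simple arc to an outer value, avoiding a small disc around $t_b$, gives a transposition. If exactly one of its two points were in $S$, the corresponding outer cycle would cross one $b_i$ once and miss the others. Lemma~\ref{lem:force} excludes this. So all these transpositions preserve $S$.

By Lemma~\ref{lem:simple}, they generate a normal subgroup of the monodromy group of $R$. Its orbits have a common size $l\geq2$, and $l$ divides $\#S=6$. Thus $R=R_1\circ R_2$, where $\deg R_2=l$ and $R_1$ is branched only over $0,t_b,\infty$. The two outer critical points are critical points of $R_2$. Recall that $R$ has three zeros, each of order four, and four poles, each of order three.

\begin{itemize}
\item If $l=2$, then $R_2$ has no other critical points. So $R$ has an even number of zeros, which is false.
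\item If $l=6$, then $S$ is an orbit, so the double cover $R_1$ is unramified over $t_b$. It is then ramified over $\infty$, but the poles of $R$ have odd order.
\item If $l=3$, then $\deg R_1=4$. The ramification index of $R_2$ is constant over each zero or pole of $R_1$, so it is $1$ or $3$. Besides the two outer points, $R_2$ has room for only one point of index $3$. Hence $R_1$ has one zero of order four, one triple pole and one simple pole, and $R_2$ is totally ramified over the simple pole.
\end{itemize}

In the last case, place these three points at $0$, $1$ and $\infty$. Then $R_2=f_3/L^3$ for a linear form $L$, and $f_4=\kappa L(f_3-L^3)$ with $\kappa\neq0$. Consequently
$$f_0=L^3+(1+\kappa L)(f_3-L^3).$$
So $f_0$ takes a constant non-zero value on the line $1+\kappa L=0$. The fiber containing this line is reducible. Its total Milnor number is at least three, since the line meets the residual cubic only in $\CC^2$. It must therefore be the fiber over $t_b$, which is irreducible.

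This contradiction shows that $K=1$ and $G\cong\FF_r$. Together with the case $k=1$ of Theorem~\ref{thm:main}, it proves Theorem~\ref{thm:minimal}.\qed

\end{document}
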